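# Short proofs for online purchasing under uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieze and Pegden studied the cost of buying $k$ items, a path, a triangle, a clique, a spanning tree or an arborescence when random costs are revealed online. We give short proofs of their bounds, based on two elementary lemmas. The proofs also remove the $n^{o(1)}$ factors and narrow the spanning tree constant to $[16/9,2]$. One of their assertions, an $\Omega(n^{-1/2})$ lower bound for triangles in adversarial order, is false. We show that the correct order is $n^{-4/7}$.

## 1. Previous and new results

Items have independent uniform $[0,1]$ costs. They are inspected one at a time, and each must be bought or rejected at once. The purchaser must always end up owning a target set. The *price* is the least expected total cost.

The order is chosen by the purchaser (POM), uniformly at random (ROM), or by an adaptive adversary who does not see uninspected costs (AOM). Clearly the prices satisfy $\mathrm{POM}\le\mathrm{ROM}\le\mathrm{AOM}$.

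Put $c_0=0$ and $c_k=c_{k-1}+1+\sqrt{1+2c_{k-1}}$. In parts (b)–(f) below, the items are the edges of $K_n$, or of the complete digraph in (f), and $n\to\infty$.

**Theorem.**

**(a)** For $1\le k\le N$, the price $\rho_{N,k}$ of any $k$ out of $N$ items satisfies
$$\frac{c_k}{(\sqrt N+1)^2}\le\rho_{N,k}\le\frac{c_k}{N+1}.$$

**(b)** The price of a triangle is $\Theta(n^{-4/7})$ in all three models.

**(c)** The price of a path from vertex 1 to vertex 2 is $\Theta(n^{-2/3})$ in POM and ROM, and $\Omega(n^{-1/2})$ in AOM.

**(d)** For fixed $r\ge3$, the ROM price of $K_r$ is $O(n^{-d_r})$, where $d_r=1/(11\cdot2^{r-5}-1)$.

**(e)** The POM and ROM prices of a spanning tree lie between $16/9-o(1)$ and $2+o(1)$. The AOM price is $O(1)$.

**(f)** The POM and ROM prices of a spanning arborescence, directed towards its root, tend to 2. The AOM price is $O(1)$.

The best previous bounds and proofs that I know are those of Frieze and Pegden [1], whose arXiv numbering is used here.

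| Part | Statement in [1] | What is new |
|---|---|---|
| (a) | Thm 1.1: $\rho_{N,k}\sim c_k/N$ | Direct proof of the lower bound |
| (b) | Thm 1.4: $n^{-4/7\pm o(1)}$; AOM $\Omega(n^{-1/2})$ | Exact order; AOM claim refuted |
| (c) | Thm 1.3: $n^{-2/3\pm o(1)}$; AOM $\Omega(n^{-1/2})$ | Exact order in POM and ROM |
| (d) | Thm 1.5: at most $n^{-d_r+o(1)}$ | No $o(1)$ |
| (e) | Thm 1.6: between $1.38$ and $2\zeta(3)$; AOM $O(1)$ | Both constants improved |
| (f) | Thm 1.10: limit 2; AOM $O(1)$ with high probability | AOM bound in expectation |

Moser [3] solved the case $k=1$ of (a). For spanning trees, the proof in [1] gives the upper bound $2.31$. Earlier, Aldous, Angel and Berestycki [4] obtained the bounds $1.368$ and $4$, with numerical evidence for about $1.9$. Anastos [5] treated 4-cycles, up to a logarithmic factor.

**Scope.** The paper [1] does not label one result as its main theorem. The theorem above covers every result in its introduction that determines a price asymptotically or determines its polynomial decay rate, together with the clique and spanning tree theorems. Every clause of these six theorems is proved at full strength, except the one that is disproved. I have not been able to consult the one-page corrigendum [2], so I do not claim to be the first to notice that error. The bounds for matchings and Hamilton cycles, which [1] obtains using known theorems on $k$-out graphs, are not treated.

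**What is simpler.** The only outside result we use is Cayley's formula. The proofs in [1] use Chernoff and McDiarmid bounds, numerical checks, a reduction to disjoint stars, the giant component, the structure of random mappings and Hamiltonicity of $k$-out graphs. None of these is needed.

**Borrowed ideas.** The induction for the upper bound in (a), the shapes built in (b)–(d), and the count of cheap trees in (c) come from [1]. Lemma 1 is the familiar threshold-and-surplus estimate of optimal stopping. Value functions on component partitions appear in [4]. Random arrival times are a standard device for secretary problems, and the union bound in Section 6.3 is the usual one for $k$-out graphs.

**A convention.** A strategy that sometimes fails can be repaired. Follow it until it is about to make a rejection that would destroy the last available target, and complete an available target instead. This intervenes only when the original strategy would fail. Our graph targets have at most $n$ edges, so the repair adds at most $n\Pr(\text{failure})$ to the expected cost.

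## 2. One inequality, and the price of $k$ items

**Lemma 1.** Consider a strategy of expected cost $C$, in any model. At each step choose a bounded weight $w\ge0$, which may depend on the past and on the item about to be inspected, but not on that item's cost. Then
$$C\ \ge\ \mathbb E\sum_{\rm bought}w-\frac12\,\mathbb E\sum_{\rm inspected}w^2, \tag{1}$$
and
$$\Big(\mathbb E\sum_{\rm bought}w\Big)^2\le 2C\;\mathbb E\sum_{\rm inspected}w^2. \tag{2}$$

*Proof.* Given the past and the item, its cost $x$ is uniform. Hence the conditional expectation of $(w-x)\mathbf 1_{\rm bought}$ is at most $\int_0^w(w-x)\,dx=w^2/2$. Summing gives (1). For (2), replace $w$ by $\theta w$ and optimize over $\theta\ge0$. ∎

Suppose that at each step a potential $\Phi$ first rises by at least $w^2/2$, and then falls by $w$ if the item is bought. Then (1) gives
$$C\ge\Phi_{\rm start}-\mathbb E\,\Phi_{\rm end}. \tag{3}$$
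When using (3) we fix $K>0$, put $\gamma=K/(K+1)$, and note that
$$\frac1a-\frac1{a+1}\ge\frac{\gamma}{a^2}\qquad(a\ge K). \tag{4}$$

### Proof of (a)

Let $\delta_k=c_k-c_{k-1}$. The recurrence gives $\delta_k^2=2c_k$. Also $\delta_1=2$ and $\delta_k=1+\sqrt{1+\delta_{k-1}^2}$, so $k+1\le\delta_k\le2k$.

*Lower bound.* Take $K=\sqrt N$ and $\Phi=\gamma c_j/a$, where $j$ items are still needed and $a$ is $K$ plus the number of uninspected items. While $j\ge1$, an inspection changing $a+1$ to $a$ raises $\Phi$ by at least $\gamma^2c_j/a^2$. A purchase then lowers it by $w=\gamma\delta_j/a$, and $w^2/2=\gamma^2c_j/a^2$. By (3),
$$\rho_{N,k}\ge\frac{\gamma c_k}{N+K}=\frac{c_k}{(\sqrt N+1)^2}.$$

*Upper bound.* Use induction on $N$, with $\rho_{N,0}=0$. If $\delta_k\ge N+1$, buy the first $k$ items, at expected cost $k/2\le c_k/(N+1)$. Otherwise $N>k$. Buy the first item if its cost is at most $\theta=\delta_k/(N+1)$, and continue inductively. The expected cost is at most
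$$\frac{\theta^2}2+\frac{c_k-\theta\delta_k}{N}=\frac{c_k}{N+1}\Big(\frac1{N+1}+\frac{N-1}N\Big)\le\frac{c_k}{N+1}.\qquad∎$$

**Buyers.** We can run this strategy on a substream. A *buyer* is offered some of the inspected items, each offer being decided before the cost is seen. His offers therefore have independent uniform costs. If he is guaranteed at least $m\ge k$ offers, he can buy exactly $k$ of them at expected cost at most $c_k/m\le2k^2/m$.

## 3. Triangles: proof of (b)

### Lower bound

Let the final purchased graph have $M$ edges, $P$ two-edge paths, and degrees $D_v$. Thus $\sum_vD_v^2=2(P+M)$. Put $m=\mathbb EM$ and $p=\mathbb EP$. We apply (2) three times.

1. Taking $w=1$ gives $m^2\le Cn^2$.
2. Let $w$ be the sum of the current degrees of the edge's endpoints. Then $\sum_{\rm bought}w=P$, and $\sum_{\rm inspected}w^2\le\sum_{uv}(D_u+D_v)^2\le4n(P+M)$. Hence $p^2\le8Cn(p+m)$.
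3. Let $w=1$ if the edge would complete a triangle, and $w=0$ otherwise. At least one such edge is bought and at most $P$ are inspected. Hence $1\le2Cp$.

If $p\ge m$, then $p\le16Cn$, so $1\le32C^2n$. If $p<m$, then $p^2\le16C^{3/2}n^2$, so $1\le64C^{7/2}n^2$. In either case $C=\Omega(n^{-4/7})$.

### Upper bound, against any adversary

Order the three edges of each triangle by inspection time. Call an edge *rich* if it is the first edge of at least $n/6$ triangles. Whether an edge is rich is known when it is presented. Every triangle has a first edge, so the number $R$ of rich edges satisfies
$$\binom n3\le Rn+\binom n2\frac n6.$$
Thus $R\ge(1/12-o(1))n^2$.

Put $k=\lceil n^{5/7}\rceil$ and $\ell=\lceil n^{4/7}\rceil$. Run three buyers simultaneously, purchasing an edge whenever any of them wants it.

1. The first buyer is offered each rich edge disjoint from his earlier purchases, and buys $k$. At most $2kn$ rich edges are withheld from him, so he gets at least $n^2/13$ offers. Call a triangle *active* if he bought its first edge.
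2. The second buyer is offered the second edges of active triangles, and buys $\ell$.
3. The third buyer is offered the third edges of active triangles whose second edge the second buyer bought. He buys one, completing a triangle.

There are at least $kn/6$ active triangles. The first buyer's edges form a matching, so an edge $uv$ is the second or third edge of at most two active triangles: one for the matching edge at $u$ and one for that at $v$. Thus the second buyer gets at least $kn/12$ offers, and the third gets at least $\ell/2$.

The strategy always succeeds, at expected cost at most
$$\frac{26k^2}{n^2}+\frac{24\ell^2}{kn}+\frac4\ell=(54+o(1))\,n^{-4/7}.\qquad∎$$

*Remark.* The argument for $\Omega(n^{-1/2})$ in [1, §5.2] lets the purchaser either complete a triangle at the current vertex or move on. It overlooks very cheap attempts, each with a small chance of success, made at many vertices.

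## 4. A lemma for random order

A *plan* starts from the empty sequence. For each sequence $B$ of edges chosen so far, it specifies a set of permitted next edges outside $B$, and a score $S(B)\ge0$. For a permitted edge $e$, write $\Delta_e=S(B)-S(B+e)$. A plan takes no account of which edges have already been rejected.

**Lemma 2.** Fix $\alpha>0$. Suppose that for every $B$ reachable in the plan:

- (i) $0\le\Delta_e\le n^{-\alpha}$ for all permitted $e$;
- (ii) $\sum_{e\text{ permitted}}\Delta_e^2\ge S(B)$;
- (iii) $S(B)\ge n^{-2}$ unless $B$ contains a target.

Then the ROM price is at most $(2+o(1))S_0$, where $S_0=S(\varnothing)$.

*Proof.* We may assume that the edges arrive at independent uniform times $t_e\in[0,1]$, since the purchaser can generate the sorted times in advance. Let $x_e$ be the cost of $e$. Put $\eta=n^{-\alpha}$, $T=1-\eta^{2/3}$, and
$$\lambda(t)=\begin{cases}2/(1-t),&t\le T,\\ 1/\eta,&t>T.\end{cases}$$
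Buy an edge arriving at time $t$ if it is permitted and $x_e\le\lambda(t)\Delta_e$. By (i), this threshold is at most 1 for large $n$. Let $s(t)$ be the expected score at time $t$.

Condition only on the purchases made before time $t<1$, including their times. These determine all earlier thresholds. The conditioning on the unbought edges says exactly that each point $(t_e,x_e)$ avoids the region under its own threshold curve up to time $t$. So this point is uniform on the rest of the unit square. On $[t,1]\times[0,1]$ it has a constant density $h_e$, with $1\le h_e\le1/(1-t)$.

A permitted edge is therefore bought at rate $h_e\lambda\Delta_e$, at mean cost $\lambda\Delta_e/2$. Hence $s$ is absolutely continuous, and (ii) gives, almost everywhere,
$$-s'=\lambda\,\mathbb E\sum_eh_e\Delta_e^2\ge\lambda s.$$
The expected rate of spending is $\frac12\lambda^2\,\mathbb E\sum_eh_e\Delta_e^2=-\lambda s'/2$.

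It follows that $s(t)\le S_0(1-t)^2$ on $[0,T]$. Integrating by parts, the expected spending up to time $T$ is
$$\int_0^T\frac{-s'(t)}{1-t}\,dt\le S_0+\int_0^T\frac{s(t)}{(1-t)^2}\,dt\le2S_0.$$
The expected spending after $T$ is at most $s(T)/(2\eta)\le\eta^{1/3}S_0$.

Finally, $s(1)\le S_0\exp(-\eta^{-1/3})$. By (iii), the failure probability is at most $n^2s(1)$, so the repair costs $o(S_0)$. ∎

**Corollary 3.** Suppose a target can be built in $L$ steps, with at least $M_j$ choices for the $j$th edge whatever the earlier choices were. Put $\varphi=\sum_jM_j^{-1/2}$. If $\varphi\le n^{-\Omega(1)}$, then the ROM price is at most $(2+o(1))\varphi^2$.

*Proof.* Before step $j$ use the score $\varphi_j^2$, where $\varphi_j=\sum_{i\ge j}M_i^{-1/2}$. Each choice lowers it by $\varphi_j^2-\varphi_{j+1}^2\ge\varphi_jM_j^{-1/2}$, which gives (ii). Condition (i) holds because $\Delta_e\le\varphi^2$, and (iii) because $M_L\le n^2$. ∎

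## 5. Paths and cliques

### Proof of (c)

*Upper bound.* Let $k=\lceil n^{1/3}\rceil$. Grow disjoint $k$-vertex trees from vertices 1 and 2, and then join them. A tree with $s$ vertices has at least $s(n-2k)\ge sn/2$ extensions, and there are $k^2$ joining edges. Thus
$$\varphi\le2\sum_{s<k}\sqrt{\frac2{sn}}+\frac1k=O(n^{-1/3}).$$
Corollary 3 gives the bound $O(n^{-2/3})$.

*Lower bounds.* Let $k=k(n)\to\infty$. By Cayley's formula, a given vertex lies in $\binom{n-1}k(k+1)^{k-1}\le(\mathrm en)^k$ trees with $k$ edges. Each costs at most $k/(8n)$ with probability at most $(k/(8n))^k/k!\le(\mathrm e/(8n))^k$. Since $\mathrm e^2<8$, with probability $1-o(1)$ every $k$-edge tree containing 1 or 2 costs more than $k/(8n)$.

Let $\mathcal L$ be the event that the purchased component of 1 or 2 ever exceeds $k$ vertices. By Markov's inequality,
$$\Pr(\mathcal L)\le 8nC/k+o(1). \tag{5}$$

In POM, let $w$ indicate that the edge joins the distinct current components of 1 and 2, and that both have at most $k$ vertices. Components only grow, so at most $k^2$ such edges are inspected. Unless $\mathcal L$ occurs, one is bought. By (2) and (5),
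$$1-o(1)\le 8nC/k+k\sqrt{2C}.$$
Taking $k=\lceil n^{1/3}\rceil$ gives $C=\Omega(n^{-2/3})$.

In AOM, present the edges at vertex 2 last. Let $A$ be the component of 1 just before these edges. Put $w=1$ on the edges from $A$ to 2 if $|A|\le k$, and $w=0$ otherwise. At most $k$ edges have weight 1, and unless $\mathcal L$ occurs one of them is bought. Hence
$$1-o(1)\le 8nC/k+\sqrt{2Ck}.$$
Taking $k=\lceil\sqrt n\rceil$ gives $C=\Omega(n^{-1/2})$. ∎

### Proof of (d)

By Corollary 3, it suffices to build $K_r$ with $\varphi=O(n^{-d_r/2})$.

For $r=3$, choose a matching of $k=\lceil n^{5/7}\rceil$ edges. Extend $\ell=\lceil n^{4/7}\rceil$ of them, one at a time, to two-edge paths using new vertices. Then close one of these paths. The three kinds of step have at least $n^2/3$, $kn$ and $\ell$ choices respectively. So
$$\varphi\le\frac{\sqrt3\,k}n+\frac\ell{\sqrt{kn}}+\frac1{\sqrt\ell}=O(n^{-2/7}).$$

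For $K_{r+1}$, choose $\ell=\lceil n^{1/(d_r+2)}\rceil$ edges at vertex 1, and then build $K_r$ on their other endpoints. Since $d_{r+1}=d_r/(d_r+2)$,
$$\varphi\le\ell\sqrt{2/n}+O(\ell^{-d_r/2})=O(n^{-d_{r+1}/2}).\qquad∎$$

## 6. Spanning trees and arborescences: proof of (e) and (f)

For $a,b>0$ put $g(a,b)=\frac1a+\frac1b-\frac1{a+b}$. The cross terms cancel on squaring, so $g(a,b)^2=a^{-2}+b^{-2}+(a+b)^{-2}$. Since $(a+b)^{-2}\le1/(4ab)\le(a^{-2}+b^{-2})/8$,
$$a^{-2}+b^{-2}\le g(a,b)^2\le\tfrac98\,(a^{-2}+b^{-2}). \tag{6}$$

### 6.1 Lower bounds

We use (3) and (4) with $K=\sqrt n$.

*Arborescences.* Let $a_v$ be $K$ plus the number of uninspected edges out of $v$. Let $\Phi=\sum2\gamma/a_v$, summed over the vertices with no purchased out-edge.

Inspecting an edge out of such a vertex raises $\Phi$ by at least $2\gamma^2/a_v^2$, where $a_v$ is the new value. Buying it lowers $\Phi$ by $w=2\gamma/a_v$. Other edges have $w=0$. At the end at most one vertex remains in the sum, so
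$$C\ge\frac{2\gamma n}{K+n-1}-\frac2K=2-o(1).$$

*Spanning trees.* Let $a_v$ be $K$ plus the number of uninspected edges at $v$. For a component $A$ of the purchased graph put $a(A)=\sum_{v\in A}a_v$. Let
$$\Phi=c\sum_A\frac1{a(A)},\qquad c=\frac{16\gamma}9.$$
Edges inside a component can only raise $\Phi$, and have $w=0$.

Now inspect an edge between two components, whose values after the inspection are $a$ and $b$. This raises $\Phi$ by at least $c\gamma(a^{-2}+b^{-2})$. Buying the edge lowers $\Phi$ by $w=c\,g(a,b)$, and (6) gives $w^2/2\le c\gamma(a^{-2}+b^{-2})$. Hence
$$C\ge\frac{cn}{K+n-1}-\frac c{Kn}=\frac{16}9-o(1).$$

### 6.2 Upper bounds in random order

We apply Lemma 2. Let the current forest have $r$ trees, of sizes $n_1,\dots,n_r$.

*Arborescences.* Permit every edge from the root of one tree to a vertex of another, and put $S=(r-1)/n$. There are $\sum_i(n-n_i)=n(r-1)$ permitted edges, each with $\Delta_e=1/n$. Thus $\sum_e\Delta_e^2=S$.

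*Spanning trees.* Permit every edge between different trees, and define $S$ by
$$n^2S=n\sum_i\frac1{n_i}+2r-3.$$
This vanishes when $r=1$. Joining trees $i$ and $j$ has $n\Delta_e=g(n_i,n_j)+2/n$. By (6) and the inequality $ab\,g(a,b)\ge\frac34(a+b)$,
$$\begin{aligned}
n^2\sum_e\Delta_e^2&\ge\sum_{i<j}\Big(\frac{n_j}{n_i}+\frac{n_i}{n_j}+\frac{3(n_i+n_j)}n\Big)\\
&=\sum_i\frac{n-n_i}{n_i}+3(r-1)=n^2S.
\end{aligned}$$

In both cases $0\le\Delta_e\le3/n$, $S\ge n^{-2}$ for $r\ge2$, and $S_0=1+o(1)$. Both ROM prices are therefore at most $2+o(1)$.

### 6.3 Upper bounds against an adversary

In the undirected case, first orient $K_n$ so that all out-degrees are at least $n/2-1$. In both cases, give each vertex two disjoint sets of $\lceil n/5\rceil$ out-edges.

For each set, a buyer purchases one edge by the rule in (a): with $m$ offers left, his threshold is $\theta_m=2/(m+1)$. In addition, buy every edge of cost at most $1200/n$. The total expected cost is $O(1)$. By the repair convention, it remains to show that failure has probability $O(1/n)$.

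If the strategy fails, some nonempty set $X$ of $s\le n/2$ vertices has no purchased edge leaving it. Indeed, a disconnected graph has at least two components, and a digraph with no spanning arborescence has at least two sink strong components.

If $s>n/600$, at least $n^2/1200$ edges of the complete graph or digraph leave $X$. These sets contribute at most $2^n\mathrm e^{-n}$ to the failure probability.

If $s\le n/600$, we use the fact that all $2s$ buyers belonging to $X$ must choose edges inside $X$. Prescribe their choices, in at most $s^{2s}$ ways. Give each of these buyers a factor equal to:

- 1, if he has bought his prescribed edge;
- 0, if he can no longer buy it;
- his current threshold $\theta_m$, otherwise.

An inspection changes at most one factor, and does not increase it in conditional expectation. Indeed, the new mean is $\theta_m$ if the prescribed edge is offered, and $(1-\theta_m)\theta_{m-1}\le\theta_m$ if another edge is offered. The product of the factors is thus a supermartingale. Each prescription therefore has probability at most $(10/n)^{2s}$, whatever the adversary does.

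Since $100\mathrm e/600<1/2$, the small sets contribute at most
$$\sum_{1\le s\le n/600}\binom ns\Big(\frac{10s}n\Big)^{2s}\le\sum_{1\le s\le n/600}\Big(\frac{100\mathrm es}n\Big)^s\le\frac{100\mathrm e}n\sum_{s\ge1}s\,2^{1-s}=O(1/n).$$
This completes the proof of the theorem. ∎
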